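# One big jump in free probability: the free subexponential class and large deviations of free sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the free subexponential laws of Hazra and Maulik by an explicit condition on the tail, with no moment or regularity assumption. A law with finite variance is free subexponential if and only if it is long-tailed. Neither the free nor the classical subexponential class contains the other. We prove the free Embrechts–Goldie–Veraverbeke theorem, answering a question of Chakrabarty, Chakraborty and Hazra. We also prove a non-asymptotic one-big-jump inequality for arbitrary free summands. It gives a large deviation theorem for every law with finite variance, valid outside any neighbourhood of the support of the limiting semicircle law.

## 1. Introduction and results

For a measure $\lambda$ on $\mathbb R$ write $\bar\lambda(x)=\lambda((x,\infty))$. A *law* is a probability measure. A law $\mu$ on $[0,\infty)$ with unbounded support is

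- *subexponential* ($\mu\in\mathcal S$) if $\overline{\mu^{*n}}(x)\sim n\bar\mu(x)$ as $x\to\infty$, for all $n$;
- *free subexponential* ($\mu\in\mathcal S_\boxplus$) if $\overline{\mu^{\boxplus n}}(x)\sim n\bar\mu(x)$ for all $n$;
- *long-tailed* ($\mu\in\mathcal L$) if $\bar\mu(x+1)\sim\bar\mu(x)$;
- *consistently varying* ($\mu\in\mathcal C$) if $\lim_{\varepsilon\downarrow0}\liminf_{x\to\infty}\bar\mu((1+\varepsilon)x)/\bar\mu(x)=1$.

### 1.1 Previous results

Hazra and Maulik [H, HM] introduced $\mathcal S_\boxplus$ as the class for which the sum of free copies has the same tail as their free maximum. They proved that it contains the laws with regularly varying tails.

The strongest later result I know is due to Kitagawa [Ki]. It compares the tails of $\mu^{\boxplus t}$ and $t\mu$ up to dilations by $1+\varepsilon$, and gives $\mathcal C\subset\mathcal S_\boxplus$. A dilation changes a lognormal or Weibull tail by an unbounded factor, so this does not decide those two basic examples. To my knowledge, no characterization of $\mathcal S_\boxplus$ was known, nor its relation to $\mathcal S$.

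An infinitely divisible law on $[0,\infty)$ has the same tail as its Lévy measure exactly when it is subexponential [EGV]. Chakrabarty, Chakraborty and Hazra [CCH] asked for the free analogue, and proved tail equivalence under regular variation. Comparisons up to dilations for general freely infinitely divisible laws are in [Ki].

For bounded summands, the support in the free central limit theorem converges to $[-2,2]$ [BV95]. Kargin [Ka] records large deviations for unbounded summands as an unanswered question.

### 1.2 The free subexponential class

Call a measure $\lambda$ on $[0,\infty)$ *admissible* if it has unbounded support and $\int(s\wedge1)\,\lambda(ds)<\infty$. For $x>0$ let $h=h_\lambda(x)$ be the positive solution of

$$\frac hx=\int\frac{s\wedge x}{x+h-s\wedge x}\,\lambda(ds)=\int_0^x\frac{(x+h)\,\bar\lambda(s)}{(x+h-s)^2}\,ds. \tag{1}$$

The two integrals agree by Fubini's theorem. The first is positive, continuous and decreasing in $h$, so the solution exists and is unique. Our condition is

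$$\bar\lambda\big(x+h_\lambda(x)\big)\sim\bar\lambda(x)\qquad(x\to\infty). \tag{H}$$

The scale $h_\lambda(x)$ measures how far free addition displaces the spectrum near $x$. It accounts both for the truncated mean $\int_0^x\bar\lambda$ and for level repulsion, whose scale is at least $x\sqrt{\bar\lambda(x)}$ (Lemma 9).

**Theorem 1.** For a law $\mu$ on $[0,\infty)$ with unbounded support, the following are equivalent.

1. $\mu$ is free subexponential.
2. $\overline{\mu^{\boxplus t}}\sim t\bar\mu$ for some real $t>1$.
3. $\overline{\mu^{\boxplus t}}\sim t\bar\mu$ for all real $t>1$.
4. $\mu^{\boxplus t}$ is free subexponential for some real $t>1$.
5. $\mu$ satisfies (H).

The laws of free subordinators, called *free regular* [AHS], are the laws with Voiculescu transform

$$\phi(w)=\eta+\int_{(0,\infty)}\frac{ws}{w-s}\,\nu(ds),\qquad \eta\ge0,\quad\int(s\wedge1)\,\nu(ds)<\infty. \tag{2}$$

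Here $\eta$ is the drift and $\nu$ is the free Lévy measure.

**Theorem 2.** Let $\rho$ be free regular, and suppose that $\nu$ has unbounded support. The following are equivalent.

1. $\rho$ is free subexponential.
2. The normalized restriction of $\nu$ to $(1,\infty)$ is free subexponential.
3. $\bar\rho\sim\bar\nu$.

**Corollary 3.**

(a) $\mathcal C\subset\mathcal S_\boxplus\subset\mathcal L$. If $\bar\mu(x)=O(x^{-2})$, in particular if $\mu$ has finite variance, then $\mu\in\mathcal S_\boxplus$ if and only if $\mu\in\mathcal L$. Hence lognormal laws, and Weibull laws with shape parameter less than $1$, are free subexponential.

(b) Some law in $\mathcal S_\boxplus\setminus\mathcal S$ has all moments finite. For each $\alpha\in(0,2)$, some law in $\mathcal S\setminus\mathcal S_\boxplus$ has tail $\asymp x^{-\alpha}$. So the exponent $2$ in (a) is sharp.

(c) If $\mu,\nu\in\mathcal S_\boxplus$ have finite variance, then $\overline{\mu\boxplus\nu}\sim\bar\mu+\bar\nu$ and $\mu\boxplus\nu\in\mathcal S_\boxplus$. In general $\mathcal S_\boxplus$ is not closed under $\boxplus$.

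### 1.3 Arbitrary summands and large deviations

Let $\mu_1,\dots,\mu_n$ be laws on $\mathbb R$, let $t_i\ge1$, and put

$$\rho=\mu_1^{\boxplus t_1}\boxplus\dots\boxplus\mu_n^{\boxplus t_n}. \tag{3}$$

Let $X_i$ be an ordinary random variable with law $\mu_i$.

**Theorem 4.** Suppose that $f>0$ and the real numbers $y_i<x_i$ satisfy $\mathbb E\frac{f}{x_i-X_i\wedge y_i}=1$ for every $i$. Put

$$z=f+\sum_it_i(x_i-f),\qquad V=\sum_it_i\operatorname{Var}\frac f{x_i-X_i\wedge y_i},\qquad N=\sum_it_i\bar\mu_i(y_i).$$

If $0<r\le\min_i(x_i-y_i)$ and $V+100Nf^2/r^2<1$, then

$$\bar\rho(z-r)\ge\sum_it_i\bar\mu_i(x_i+r),\qquad \bar\rho(z+r)\le\sum_it_i\bar\mu_i(x_i-r).$$

As a consequence, after a deterministic shift the one-big-jump principle holds for light tails as well as heavy ones.

**Theorem 5.**

(a) Let $\mu,\nu$ be laws on $\mathbb R$ with finite variances and means $a,b$. For every $\varepsilon>0$ and all large $x$,

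$$\bar\mu(x-b+\varepsilon)+\bar\nu(x-a+\varepsilon)\le\overline{\mu\boxplus\nu}(x)\le\bar\mu(x-b-\varepsilon)+\bar\nu(x-a-\varepsilon).$$

(b) Let $\mu$ be any law with mean $0$ and variance $1$, and let $\varepsilon,\delta>0$. For all large $n$ and all $x\ge(2+\varepsilon)\sqrt n$,

$$n\bar\mu(\xi+\delta\sqrt n)\le\overline{\mu^{\boxplus n}}(x)\le n\bar\mu(\xi-\delta\sqrt n),\qquad \xi=\frac{x+\sqrt{x^2-4n}}2.$$

If $\bar\mu(x)=O(x^{-4})$, then $\delta\sqrt n$ may be replaced by $\delta n/x$.

Since $x-\xi=n/\xi$, substitution in (b) gives the following within its range.

- If $\bar\mu$ is regularly varying, then $\overline{\mu^{\boxplus n}}(x)\sim n\bar\mu(\xi)$ uniformly. So $\overline{\mu^{\boxplus n}}(x)\sim n\bar\mu(x)$ exactly when $x/\sqrt n\to\infty$.
- If $\bar\mu(x)\sim Ce^{-bx^\beta}$ with $0<\beta<1$, then $\overline{\mu^{\boxplus n}}(x)\sim n\bar\mu(x)$ exactly when $x/n^{1/(2-\beta)}\to\infty$.

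The classical thresholds are of the larger orders $\sqrt{n\log n}$ (for tail index above $2$) and $n^{1/(2-2\beta)}$; see [DDS].

### 1.4 Method

We move mass monotonically so as to open a gap in each support. In such a gap, tails add exactly under $\boxplus$ (Lemma 7). This is a free-convolution form of the exact separation of eigenvalues in random matrix theory [BS, CDFF]. The relation $x=\xi+n/\xi$ is the outlier relation familiar from that theory. Our proof of Lemma 7 uses an identity for logarithmic potentials; a related formula is in [CBG]. Truncation combined with a rank inequality is also used in [Ki].

The necessity of (H) requires a different argument. We rescale at the scale $h_\lambda(x)$ and obtain a functional equation whose only relevant solutions are real constants.

## 2. Tools

Write $G_\mu(w)=\int(w-s)^{-1}\mu(ds)$ and $F_\mu=1/G_\mu$. We use the same notation for a random variable and its law. At a real point $w$ outside the support of $Y$ with $G_Y(w)\ne0$,

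$$F_Y'(w)=\mathbb E\frac{F_Y(w)^2}{(w-Y)^2}=1+\operatorname{Var}\frac{F_Y(w)}{w-Y}\ge1. \tag{4}$$

If $Y\le y<w$, then $F_Y(w)\ge w-y$. If also $Y\ge0$, then $F_Y(w)\le w$.

We use three standard facts.

**(F1)** [Bi, BB04, BB07]. For $\rho$ in (3), there are analytic self-maps $\omega_j$ of the upper half-plane $\mathbb C^+$ with $\omega_j(iy)/(iy)\to1$ as $y\to\infty$, such that

$$F_\rho=F_{\mu_j}\circ\omega_j,\qquad z-F_\rho(z)=\sum_jt_j\big(\omega_j(z)-F_\rho(z)\big).$$

The references treat one convolution and one power. The general case follows by composition.

**(F2)** [BV93, NS]. Free convolution and its powers are weakly continuous. If $X$ is a bounded self-adjoint variable with law $\mu$, and $p$ is a projection of trace $1/t$ free from $X$, then $tpXp$ has law $\mu^{\boxplus t}$ in the compressed algebra.

**(F3)** For $\rho$ as in (2), $F_\rho(z)+\phi(F_\rho(z))=z$ on $\mathbb C^+$ [BV93]. Suppose that $\lambda_n$ has mass $n$ on $[0,\infty)$ and that its restriction to $(0,\infty)$ increases to $\nu$. Then $(\lambda_n/n)^{\boxplus n}$ converges weakly to the law (2) with $\eta=0$. This is a case of [BP, Theorem 3.4].

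The first lemma is a version of the comparison inequalities of [BV93].

**Lemma 6.** Let $\rho,\rho'$ be formed as in (3) from $(\mu_i)$ and $(\mu_i')$. If $\bar\mu_i\le\bar\mu_i'+d_i$ on $\mathbb R$ with $d_i\ge0$, then $\bar\rho\le\bar\rho'+\sum t_id_i$.

*Proof.* It suffices to treat a single operation $\mu\mapsto\mu\boxplus\nu$ or $\mu\mapsto\mu^{\boxplus t}$. By truncation and (F2), we may assume that all supports are bounded.

If $\bar\mu\le\bar\mu'+d$, the decreasing quantile functions satisfy $q(u)\le q'(u-d)$ for $d<u<1$. So there are commuting $X,X'$ with these laws such that $(X-X')_+$ has support of trace at most $d$.

Suppose $A\le A'+B$ in a tracial von Neumann algebra. The projections $1_{(x,\infty)}(A)$, $1_{(-\infty,x]}(A')$ and $1_{\{0\}}(B)$ have zero intersection. Hence the tail of $A$ exceeds that of $A'$ by at most the trace of the support of $B$.

Apply this to $X+Z$ and $X'+Z$, and to $tpXp$ and $tpX'p$, with $Z$ and $p$ free from $(X,X')$. In the second case, the support of $p(X-X')_+p$ has normalized trace at most $td$. ∎

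**Lemma 7 (exact separation).** Let $\rho$ be as in (3). Suppose that $f>0$ and that real numbers $w_j\notin\operatorname{supp}\mu_j$ satisfy

$$G_{\mu_j}(w_j)=\frac1f\quad\text{for all }j,\qquad\sum_jt_j\Big(1-\frac1{F_{\mu_j}'(w_j)}\Big)<1.$$

Put $z_0=f+\sum t_j(w_j-f)$. Then $\bar\rho(z_0)=\sum t_j\bar\mu_j(w_j)$.

*Proof.* Let $W_j$ be the local inverse of $F_{\mu_j}$ with $W_j(f)=w_j$, and put

$$Z(u)=u+\sum_jt_j\big(W_j(u)-u\big). \tag{5}$$

The second hypothesis says exactly that $Z'(f)>0$. So for $u=f+i\varepsilon$ with small $\varepsilon>0$, the points $W_j(u)$ and $z=Z(u)$ lie in $\mathbb C^+$.

We claim that $\omega_j(z)=W_j(u)$. Let $B_k(w)=F_{\mu_k}(w)-w$, which has nonnegative imaginary part on $\mathbb C^+$. Both $v=(\omega_j(z))$ and $v'=(W_j(u))$ solve

$$v_j=z+\sum_k(t_k-\delta_{jk})B_k(v_k),$$

where all coefficients are nonnegative. Put $d=\max_k|v_k-v_k'|/\sqrt{\Im v_k\,\Im v_k'}$. The Schwarz–Pick lemma gives

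$$|B_k(v_k)-B_k(v_k')|\le d\sqrt{\Im B_k(v_k)\,\Im B_k(v_k')}.$$

By Cauchy–Schwarz, $|v_j-v_j'|\le d\sqrt{(\Im v_j-\Im z)(\Im v_j'-\Im z)}$ for all $j$. This forces $d=0$ and proves the claim.

Now let $U_\mu(w)=\int\arg(w-s)\,\mu(ds)$ on $\mathbb C^+$, so that $dU_\mu=\Im(G_\mu(w)\,dw)$. Then

$$U_\rho=\sum_jt_j\,U_{\mu_j}\circ\omega_j-\Big(\sum_jt_j-1\Big)\arg F_\rho.$$

Indeed, by (F1) the two sides have the same differential, and both tend to $\pi/2$ at $i\infty$.

Evaluate this identity at $Z(f+i\varepsilon)$ and let $\varepsilon\downarrow0$. By the claim, the right side tends to $\pi\sum t_j\bar\mu_j(w_j)$. The point $Z(f+i\varepsilon)$ tends to $z_0$ nontangentially, and the value $1/(f+i\varepsilon)$ of $G_\rho$ there stays bounded. Hence $\rho(\{z_0\})=0$, and the left side tends to $\pi\bar\rho(z_0)$. ∎

## 3. Two tail inequalities

**Proof of Theorem 4.** Put

$$Y_i=X_i\wedge y_i,\qquad v_i=\operatorname{Var}\frac f{x_i-Y_i},\qquad\theta_i=\frac{\bar\mu_i(y_i)f^2}{r^2},\qquad\delta_i=8\theta_ir.$$

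The hypotheses give $v_i<1$ and $\sum t_i\delta_i<r/2$. Also $f=F_{Y_i}(x_i)\ge x_i-y_i\ge r$.

We define $\tilde X_i$ in one of two ways, the same for all $i$.

- Case (+): $\tilde X_i=x_i+r$ on $\{X_i>x_i+r\}$, and $\tilde X_i=Y_i$ elsewhere.
- Case (−): $\tilde X_i=x_i-r$ on $\{X_i>y_i\}$, and $\tilde X_i=Y_i$ elsewhere.

If $|w-x_i|\le r/2$, then $Y_i$ and $\tilde X_i$ are at distance at least $r/2$ from $w$. They agree outside $\{X_i>y_i\}$, so

$$|G_{\tilde X_i}(w)-G_{Y_i}(w)|\le\frac{4\bar\mu_i(y_i)}r=\frac{\delta_i}{2f^2}.$$

By (4),

$$G_{Y_i}(x_i+\delta_i)\le\frac1{f+\delta_i}\le\frac1f-\frac{\delta_i}{2f^2},\qquad G_{Y_i}(x_i-\delta_i)\ge\frac1{f-\delta_i}\ge\frac1f+\frac{\delta_i}{f^2}.$$

Hence $G_{\tilde X_i}(w_i)=1/f$ for some $w_i$ with $|w_i-x_i|\le\delta_i$.

We have $w_i-Y_i\ge(1-8\theta_i)(x_i-Y_i)$, and $(1-u)^{-2}\le1+6u$ on $[0,1/2]$. So (4) gives

$$F_{\tilde X_i}'(w_i)\le(1+v_i)(1+48\theta_i)+4\theta_i\le1+v_i+100\theta_i.$$

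Since $1-1/a\le a-1$ for $a>0$, Lemma 7 applies to the convolution $\tilde\rho$ formed from the $\tilde X_i$. It gives

$$\overline{\tilde\rho}(\tilde z)=\sum_it_i\,\mathbb P(\tilde X_i>w_i)\qquad\text{for some $\tilde z$ with }|\tilde z-z|<r.$$

In case (+), this sum is $\sum t_i\bar\mu_i(x_i+r)$, and $\tilde X_i\le X_i$. In case (−), the sum is zero, and $X_i\le\tilde X_i$ outside $\{X_i>x_i-r\}$. Lemma 6 now gives both inequalities. ∎

For nonnegative summands there is also an estimate with no hypothesis on $V$.

**Proposition 8.** Let $\rho$ be as in (3), with $\lambda=\sum t_i\mu_i$ admissible. Let $x>0$, $h=h_\lambda(x)$ and $N=\bar\lambda(x)<1$. Then

$$\bar\rho\big((x+h)^2/x\big)\le N,\qquad \bar\rho(u)\ge N\quad\text{for all }u<x(1-\sqrt N)^2.$$

*Proof.* **Upper bound.** Let $Y_i=X_i\wedge x$, and form $\rho'$ from the $Y_i$. For $f>x$ there is a unique $W_i(f)\ge f$ with $F_{Y_i}(W_i(f))=f$.

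Put $\psi_i(f)=\mathbb E\frac{Y_i}{f-Y_i}$, so that $F_{Y_i}(f)=f/(1+\psi_i(f))$. By (4), $w-F_{Y_i}(w)$ is nonincreasing on $(x,\infty)$. Therefore

$$W_i(f)-f\le f-F_{Y_i}(f)\le f\psi_i(f).$$

Define $Z$ by (5). At $f_0=x+h$, equation (1) gives $Z(f_0)\le f_0(1+h/x)=(x+h)^2/x$.

Fix $\varepsilon>0$. Since $Z(f)\ge f\to\infty$, there is a first point after $f_0$ at which $Z$ equals $Z(f_0)+\varepsilon$. By the mean value theorem, some $f>f_0$ has $Z'(f)>0$ and $Z(f)<Z(f_0)+\varepsilon$. Lemma 7 gives $\bar\rho'(Z(f))=0$. Letting $\varepsilon\downarrow0$, we get $\bar\rho'((x+h)^2/x)=0$. Finally, $\bar\rho\le\bar\rho'+N$ by Lemma 6.

**Lower bound.** By scaling, take $x=1$. By Lemma 6, we may replace $X_i$ by $Y_i=1_{\{X_i>1\}}$. With $p_i=\bar\mu_i(1)$,

$$F_{Y_i}(w)=\frac{w(1-w)}{1-p_i-w}\qquad(0<w<1-p_i).$$

For $0<f<1$, the equation $F_{Y_i}(w)=f$ has a unique solution $W_i(f)$ in this interval, and

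$$0\le f-W_i(f)=\frac{p_if}{1-W_i(f)}\le\frac{p_if}{1-f}.$$

Thus $f-Nf/(1-f)\le Z(f)\le f$. In particular $Z(0+)=0$ and $Z(1-\sqrt N)\ge(1-\sqrt N)^2$. Given $u<(1-\sqrt N)^2$, there is therefore an $f$ with $Z(f)>u$ and $Z'(f)>0$. By Lemma 7, the tail at $Z(f)$ equals $N$. ∎

## 4. The scale $h$

**Lemma 9.** Let $\lambda$ be admissible, $h=h_\lambda$ and $m(x)=\int_0^x\bar\lambda$.

(a) The function $h$ is continuous, and $h(x)/x$ decreases to $0$. Moreover,

$$\max\Big\{x\sqrt{\bar\lambda(x)},\ \frac{x\,m(x)}{x+h(x)}\Big\}\le h(x)\le2m(x)+x\sqrt{\bar\lambda(x/2)}.$$

In particular, $\liminf_{x\to\infty}h(x)\ge m(\infty)>0$.

(b) If $\bar\lambda(x+ah(x))\sim\bar\lambda(x)$ for one $a>0$, then the same holds for all $a>0$.

(c) If $\lambda'$ is admissible and $\bar\lambda'=O(\bar\lambda)$ at infinity, then $h_{\lambda'}=O(h_\lambda)$. If $\bar\lambda'\sim c\bar\lambda$ with $c>0$, then $\lambda'$ satisfies (H) if and only if $\lambda$ does.

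*Proof.* (a) The ratio $\delta=h/x$ solves

$$\delta=\int\frac{(s/x)\wedge1}{1+\delta-(s/x)\wedge1}\,\lambda(ds).$$

The right side is jointly continuous and nonincreasing in $x$ and in $\delta$. This gives continuity and monotonicity.

The first integral in (1) is at least $x\bar\lambda(x)/h$ and at least $m(x)/(x+h)$, which gives the lower bounds. Splitting it at $s=x/2$ gives $h^2\le2m(x)h+x^2\bar\lambda(x/2)$, and hence the upper bound. The upper bound is $o(x)$.

(b) We first show that

$$h(x+r)\ge\frac{h(x)}{K+1}\qquad\text{for }0\le r\le Kh(x).$$

Write $h=h(x)$ and $h'=h(x+r)$. We may assume $h'<h$, so $r+h'\le(K+1)h$. Then (1) gives

$$h'\ge x\int\frac{s\wedge x}{x+r+h'-s\wedge x}\,\lambda(ds)\ge\frac h{K+1}.$$

It follows that $\lceil K(K+1)/a\rceil$ iterations of $y\mapsto y+ah(y)$, started at $x$, reach at least $x+Kh(x)$. Each iteration changes $\bar\lambda$ by a factor $1+o(1)$.

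(c) Let $\Phi_\lambda(x,u)$ be the right side of (1) with $h$ replaced by $u$. Suppose that $\bar\lambda'\le C\bar\lambda$ on $[A,\infty)$. For $x\ge2A$, the weight $(x+u-s)^{-2}$ varies by a factor of at most $4$ on $[0,A]$. So $\Phi_{\lambda'}\le C'\Phi_\lambda$ for some $C'\ge1$ independent of $x\ge2A$ and $u$.

Hence $\Phi_{\lambda'}(x,C'h)\le C'\Phi_\lambda(x,h)=C'h/x$, and so $h_{\lambda'}\le C'h$. The last assertion follows from this and (b). ∎

## 5. Proof of Theorems 1 and 2

We treat two models together. In both, $\lambda$ is assumed admissible.

- **Powers:** $\rho=\mu^{\boxplus t}$ with $t>1$. Put $\lambda=t\mu$, $\kappa=1/t$ and $\eta=0$.
- **Free regular laws:** $\rho$ is given by (2). Put $\lambda=\nu$ and $\kappa=0$.

Define

$$\Psi(w)=\frac\eta w+\int\frac s{w-s}\,\lambda(ds),\qquad\Psi_\rho(z)=\int\frac s{z-s}\,\rho(ds)=\frac{z-F_\rho(z)}{F_\rho(z)}.$$

Let $\omega$ be the subordination function in the first model, and $F_\rho$ in the second. Facts (F1) and (F3) give, in both models,

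$$\Psi_\rho(z)=\Psi(\omega(z)),\qquad\omega(z)=z-(1-\kappa)\frac{z\Psi_\rho(z)}{1+\Psi_\rho(z)}. \tag{6}$$

**Lemma 10.** In both models there is a constant $K$ such that, for large $x$,

$$\bar\rho\big(x+Kh_\lambda(x)\big)\le\bar\lambda(x)\le\bar\rho\Big(x-2x\sqrt{\bar\lambda(x)}\Big). \tag{7}$$

Further, let $0<y<w$ and $0<r\le w-y$, and put

$$P=\int\frac{s\wedge y}{w-s\wedge y}\,\lambda(ds),\qquad Q=\int\Big(\frac{s\wedge y}{w-s\wedge y}\Big)^2\lambda(ds).$$

If $Q+100\bar\lambda(y)w^2/r^2<1$, then

$$\bar\rho(u)\ge\bar\lambda(w+r)\qquad\text{for all }u<w-r+\frac{(1-\kappa)wP}{1+\kappa P}. \tag{8}$$

*Proof.* For powers, (7) follows from Proposition 8. For (8), apply Theorem 4 with one summand, $t_1=t$, $y_1=y$ and $x_1=w$. Then

$$f=\frac w{1+\kappa P}\le w,\qquad z=w+\frac{(1-\kappa)wP}{1+\kappa P},\qquad V=t\,\frac{f^2}{w^2}\operatorname{Var}\frac{X\wedge y}{w-X\wedge y}\le Q.$$

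Next take a free regular law with $\eta=0$. Choose $\varepsilon_n\downarrow0$ with $\bar\nu(\varepsilon_n)\le n$, and put

$$\lambda_n=\nu|_{(\varepsilon_n,\infty)}+\big(n-\bar\nu(\varepsilon_n)\big)\delta_0.$$

Then $\bar\lambda_n=\bar\nu$ on $[\varepsilon_n,\infty)$ and $h_{\lambda_n}\le h_\nu$. The corresponding integrals satisfy $P_n\to P$ and $Q_n\le Q$. By (F3) and the portmanteau theorem, the bounds of Proposition 8 and (8) pass to the limit.

A drift $\eta\ge0$ translates $\rho$ to the right. This preserves the lower bounds on $\bar\rho$. In the upper bound, it is absorbed into $K$, because $\liminf h_\lambda>0$. ∎

In particular, $\rho$ is a law on $[0,\infty)$ with unbounded support.

**Proposition 11.** In both models the following are equivalent:

(a) $\lambda$ satisfies (H);

(b) $\rho$ satisfies (H);

(c) $\bar\rho\sim\bar\lambda$.

Theorems 1 and 2 follow at once. Indeed, by Lemma 9(c), condition (H) is unchanged when $\mu$ is replaced by $t\mu$, or when $\nu$ is replaced by its normalized restriction to $(1,\infty)$.

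In the proof, $h$ denotes $h_\lambda$.

### (a) implies (c) and (b)

The map $x\mapsto x+Kh(x)$ is continuous and tends to infinity, so it takes all large values. By (7) and Lemma 9(b), $\limsup\bar\rho/\bar\lambda\le1$.

For large $u$, put $x=u+4h(u)\le2u$. By Lemma 9(a), $x\sqrt{\bar\lambda(x)}\le h(x)\le2h(u)$. So (7) gives

$$\bar\rho(u)\ge\bar\lambda\big(u+4h(u)\big)\sim\bar\lambda(u).$$

This proves (c), and (b) follows from Lemma 9(c).

This argument used only (7). By Proposition 8, it therefore also applies to every $\rho$ in (3) for which $\sum t_i\mu_i$ is admissible and satisfies (H).

### (b) implies (c)

For large $x$, put $N=\bar\lambda(x)$ and $x'=x(1-2\sqrt N)\ge x/2$. By (7), $\bar\rho(x')\ge N$. Hence $h_\rho(x')\ge x'\sqrt N$, and so $x\le x'+4h_\rho(x')$. Condition (H) for $\rho$ now gives

$$\bar\rho(x)\ge(1-o(1))\bar\rho(x')\ge(1-o(1))\bar\lambda(x).$$

By Lemma 9(c), $h=O(h_\rho)$. Then (7) and Lemma 9(b) give $\bar\lambda(x)\ge\bar\rho(x+Kh(x))\sim\bar\rho(x)$.

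### (c) implies (a)

Assume $\bar\rho\sim\bar\lambda$, and abbreviate $h=h(x)$. Steps 1–3 prove that

$$D(x):=\int\frac{xs}{(x-s)^2+h^2}\,\lambda(ds)\longrightarrow0\qquad(x\to\infty). \tag{9}$$

Step 4 deduces (H) from this.

**Step 1: compactness.** By Fubini's theorem,

$$\Psi(z)=\frac\eta z+z\int_0^\infty\frac{\bar\lambda(s)}{(z-s)^2}\,ds,\qquad\Psi_\rho(z)=z\int_0^\infty\frac{\bar\rho(s)}{(z-s)^2}\,ds.$$

Put $T_x(u)=(x/h)^2\,\bar\lambda(x+hu)$ for $u>-x/h$, and $T_x(u)=0$ otherwise. For $\zeta\in\mathbb C^+$ and $z=x+h\zeta$, define

$$g_x(\zeta)=\frac xh\,\Psi(z)=\frac xz\,\frac\eta h+\frac zx\int_{\mathbb R}\frac{T_x(u)}{(\zeta-u)^2}\,du.$$

Equation (1) says that $\int_{-\infty}^0T_x(u)(1-u)^{-2}du=x/(x+h)$. By Lemma 9(a), $T_x\le1$ on $[0,\infty)$. Therefore the measure

$$\theta_x(du)=\frac{T_x(u)}{(1+|u|)^2}\,du$$

has mass at most $2$.

Take any sequence $x\to\infty$. Pass to a subsequence along which $\eta/h\to d<\infty$ and $\theta_x\to\theta$ weakly on the compact space $[-\infty,\infty]$. Since $h/x\to0$,

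$$g_x(\zeta)\longrightarrow g(\zeta):=d+\int_{[-\infty,\infty]}\frac{(1+|u|)^2}{(\zeta-u)^2}\,\theta(du)$$

locally uniformly on $\mathbb C^+$. Here the integrand equals $1$ at $u=\pm\infty$.

We have $\Im g\le0$, since $\Im\Psi\le0$. By dominated convergence,

$$g(\zeta)\to d+\theta(\{-\infty,\infty\})\in\mathbb R\qquad\text{as }\zeta\to\infty\text{ nontangentially}. \tag{10}$$

**Step 2: $\rho$ has the same scaling limit.** Fix $\zeta$, and let $z=x+h\zeta$. We show that $\frac xh\Psi_\rho(z)\to g(\zeta)$.

Let $\Delta=\bar\rho-\bar\lambda$. Given $\varepsilon>0$, choose $A$ with $|\Delta|\le\varepsilon\bar\lambda$ on $[A,\infty)$. Then

$$\frac xh\big(\Psi_\rho(z)-\Psi(z)\big)=\frac1h\Big(\int_0^A\Delta-\eta+o(1)\Big)+\frac{xz}h\int_A^\infty\frac{\Delta(s)}{(z-s)^2}\,ds. \tag{11}$$

By the bound on the mass of $\theta_x$, the last term has modulus at most $C_\zeta\varepsilon$.

If $m(\infty)=\int_0^\infty\bar\lambda$ is infinite, then $h\to\infty$, and the first term on the right of (11) tends to $0$.

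If $m(\infty)$ is finite, then $\rho$ has finite mean by (c). Multiplying the first identity in (6) by $z$ and letting $z\to i\infty$ shows that this mean is $\eta+m(\infty)$. Hence

$$\Big|\int_0^A\Delta-\eta\Big|=\Big|\int_A^\infty\Delta\Big|\le\varepsilon\,m(\infty).$$

Since $\liminf h\ge m(\infty)$, the first term on the right of (11) has modulus at most $\varepsilon+o(1)$.

As $\varepsilon$ is arbitrary, the claim follows in both cases.

**Step 3: rigidity.** By (6) and Step 2,

$$\frac{\omega(x+h\zeta)-x}h\longrightarrow\zeta-(1-\kappa)g(\zeta)\in\mathbb C^+.$$

Passing to the limit in $\Psi_\rho=\Psi\circ\omega$, we obtain

$$g(\zeta)=g\big(\zeta-(1-\kappa)g(\zeta)\big)\qquad(\zeta\in\mathbb C^+).$$

By induction, $g\big(i-j(1-\kappa)g(i)\big)=g(i)$ for all integers $j\ge0$. If $\Im g(i)<0$, these points tend to infinity nontangentially, which contradicts (10). So $\Im g(i)=0$.

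Directly from the definition of $\Psi$, we have $0\le D(x)\le-\Im g_x(i)$. Thus every sequence $x\to\infty$ has a subsequence along which $D(x)\to0$. This proves (9).

**Step 4: conclusion.** Put $c=(1-\kappa)/4$. By Lemma 9(b), it suffices to prove $\bar\lambda(x+ch)\sim\bar\lambda(x)$. We may argue along a sequence on which $x^2\bar\lambda(x)/h^2$ converges to some $q\in[0,1]$. By (9),

$$\lambda([x-h,x+h])=o(h^2/x^2).$$

If $q>0$, this mass is $o(\bar\lambda(x))$, and we are done.

Suppose $q=0$. Put $y=x-h$, $w=x-ch$ and $r=ch$. Then $\bar\lambda(y)=o(h^2/x^2)$. For $s\le y$ we have $w-s\ge(x+h-s)/3$. So the quantities in Lemma 10 satisfy

$$Q\le9D(x)+\frac{2x^2}{h^2}\,\bar\lambda(y)\longrightarrow0$$

and, by (1),

$$P\ge\int_{[0,y]}\frac s{x+h-s}\,\lambda(ds)\ge\frac hx-\frac xh\,\bar\lambda(y)=(1-o(1))\frac hx.$$

The hypothesis of (8) therefore holds for large $x$. Since $P/(1+\kappa P)$ increases with $P$, the threshold in (8) is at least $x-2ch+(4c-o(1))h$. This exceeds $x+ch$, so

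$$\bar\rho(x+ch)\ge\bar\lambda(x).$$

By (c), $\bar\lambda(x+ch)\ge(1-o(1))\bar\lambda(x)$. The reverse inequality holds by monotonicity. This completes the proof of Proposition 11, and with it Theorems 1 and 2. ∎

## 6. Proof of Corollary 3

**(a)** By Lemma 9(a), $h_\mu(x)=o(x)$ and $\liminf h_\mu>0$. With Theorem 1 and Lemma 9(b), this gives $\mathcal C\subset\mathcal S_\boxplus\subset\mathcal L$. If $\bar\mu(x)=O(x^{-2})$, then $h_\mu$ is bounded, so (H) is equivalent to $\mu\in\mathcal L$.

**(b)** Let $\bar\mu=e^{-R}$, where $R$ interpolates linearly between the values

$$R(0)=0,\qquad R(4^k)=3^k,\qquad R(2\cdot4^k)=3^{k+1}\qquad(k\ge0).$$

The slopes tend to $0$, so $\mu\in\mathcal L$. Also $R(x)\ge\frac13x^{\log3/\log4}$ for $x\ge1$, so all moments are finite. By (a), $\mu\in\mathcal S_\boxplus$. However,

$$\frac{\overline{\mu*\mu}(2\cdot4^k)}{\bar\mu(2\cdot4^k)}\ge\frac{\bar\mu(4^k)^2}{\bar\mu(2\cdot4^k)}=e^{3^k},$$

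so $\mu\notin\mathcal S$.

For $\alpha>0$, let $\nu_\alpha$ spread mass $(2^\alpha-1)2^{-\alpha k}$ uniformly on $[2^k,2^k+k]$, for each $k\ge1$. Then $\bar\nu_\alpha(x)\asymp x^{-\alpha}$. On the $k$th interval, the ratio of density to tail is $O(1/k)$, so $\nu_\alpha\in\mathcal L$. A long-tailed law with $\bar\nu(x/2)=O(\bar\nu(x))$ is subexponential [Go], so $\nu_\alpha\in\mathcal S$.

On the other hand, $\bar\nu_\alpha(2^k+k)=2^{-\alpha}\bar\nu_\alpha(2^k)$. If $\alpha<2$, then $h_{\nu_\alpha}(2^k)\ge2^{k(1-\alpha/2)}>k$ for large $k$. So (H) fails.

**(c)** With finite variances, $\lambda=\mu+\nu$ has a long tail and bounded $h_\lambda$, so it satisfies (H). The first assertion follows from the remark that ends the first part of the proof of Proposition 11.

For the counterexample, take $\nu=\nu_3$, which is in $\mathcal S_\boxplus$ by (a). Put $b_j=2^{49^j}$ for $j\ge0$. Define $\mu$ by

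$$\bar\mu(x)=b_j^{-1/2}(x/b_j)^{-4}\qquad\text{on }[b_j,b_j^7],$$

with $\bar\mu$ constant on $[0,b_0]$ and on each $[b_j^7,b_{j+1}]$. This tail is continuous on $[0,\infty)$, and $\bar\mu(ax)\ge a^{-4}\bar\mu(x)$ for $a\ge1$. So $\mu\in\mathcal C\subset\mathcal S_\boxplus$.

Let $\rho=\mu\boxplus\nu$, write $u=b_j^7=2^k$, and let $j\to\infty$. We have

$$\bar\nu(u)=8u^{-3},\qquad\bar\nu(u+k)=u^{-3},\qquad\bar\mu(u/2)=16u^{-7/2}.$$

We apply Theorem 4 to $(\mu_1,\mu_2)=(\mu,\nu)$ with $y_1=y_2=u/2$ and $r=1$. We do so twice, with $x_2=u-1$ and with $x_2=u+k+1$. In each case put $Y_i=X_i\wedge(u/2)$, $f=F_{Y_2}(x_2)$ and $x_1=F_{Y_1}^{-1}(f)$.

The variables $Y_i/u$ lie in $[0,1/2]$ and tend to $0$ in probability. Hence $f\sim u$, the point $x_1$ exists in $[f,f+u/2]$, and $V\to0$. Also $Nf^2=O(1/u)$. So the theorem applies.

Let $z'$ and $z''$ be the two values of $z=x_2+(x_1-f)$. By (4), $x_1-f$ is nonincreasing in $f$. Thus $z'\ge u-1$ and $z''\le z'+k+2$. Theorem 4 gives

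$$\bar\rho(z'-1)\ge8u^{-3},\qquad\bar\rho(z'+k+3)\le\bar\rho(z''+1)\le u^{-3}+16u^{-7/2}.$$

But $\bar\rho\ge\bar\mu$, so for large $j$ Lemma 9(a) gives

$$h_\rho(z'-1)\ge\tfrac12\int_0^{b_j}\bar\mu\ge\tfrac12u^{1/14}>k+4.$$

Hence $\rho$ violates (H). ∎

## 7. Proof of Theorem 5

**Lemma 12.** Let $X$ have mean $0$ and variance $\sigma^2$. As $f\to\infty$, there is $x(f)=f+(\sigma^2+o(1))/f$ such that

$$\mathbb E\frac f{x(f)-X\wedge(f/2)}=1,\qquad\operatorname{Var}\frac f{x(f)-X\wedge(f/2)}=\frac{\sigma^2+o(1)}{f^2}.$$

*Proof.* For $|c-\sigma^2|\le1$, put $W=X\wedge(f/2)-c/f$. For large $f$ we have $|W|\le|X|+1$ and $0<f/(f-W)\le3$. The identity $\frac f{f-W}=1+\frac Wf+\frac{W^2}{f(f-W)}$ gives

$$f^2\Big(\mathbb E\frac f{f-W}-1\Big)=-f\,\mathbb E(X-f/2)_+-c+\mathbb E\frac{fW^2}{f-W}.$$

By dominated convergence, this tends to $\sigma^2-c$ uniformly in $c$. So it vanishes at some $c=\sigma^2+o(1)$, and we put $x(f)=f+c/f$. For this $c$,

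$$f^2\operatorname{Var}\frac f{f-W}=\mathbb E\Big(\frac{fW}{f-W}\Big)^2\longrightarrow\sigma^2.\qquad∎$$

**(a)** By translation, assume $a=b=0$. Apply Theorem 4 with $y_i=f/2$, $r=\varepsilon/4$, and $x_i$ from Lemma 12. Then $x_i=f+o(1)$, $z=f+o(1)$ and $V\to0$. Finite variance gives $Nf^2\to0$. The choice $f=x+\varepsilon/2$ gives the lower bound, and $f=x-\varepsilon/2$ gives the upper bound.

**(b)** Let $\ell=\sqrt n$ for the first assertion and $\ell=n/x$ for the second. In both cases $n/x\le\ell\le\sqrt n$. Put $J(f)=f+n/f$, so that $J(\xi)=x$.

There is $c\in(0,1)$, depending only on $\varepsilon$, with $n/\xi^2\le1-2c$. Decreasing $\delta$ strengthens the conclusion. So we may assume that $\delta<1$ and that

$$n/f^2\le1-c\quad\text{and}\quad f\ge x/4\qquad\text{whenever }|f-\xi|\le\delta\ell.$$

In particular, $J'\ge c$ on this interval.

Apply Theorem 4 with one summand and

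$$t_1=n,\qquad f=\xi\pm\delta\ell/2,\qquad y_1=f/2,\qquad x_1=x(f),\qquad r=c\delta\ell/4.$$

As $n\to\infty$, Lemma 12 gives, uniformly in $x$,

$$x_1=f+o(\ell),\qquad z=J(f)+o(\ell),\qquad V\le1-c+o(1).$$

Also $r\le f/4\le x_1-y_1$, and

$$Nf^2/r^2=O\big(nf^2\bar\mu(f/2)/\ell^2\big).$$

If $\ell=\sqrt n$, this tends to $0$ because the variance is finite. If $\ell=n/x$ and $\bar\mu(x)=O(x^{-4})$, it is $O(1/n)$. So Theorem 4 applies for large $n$.

With the plus sign, $z-r\ge x$ and $x_1+r\le\xi+\delta\ell$. With the minus sign, $z+r\le x$ and $x_1-r\ge\xi-\delta\ell$. These give the lower and the upper bound respectively. ∎

**Remark.** Positivity is essential in Theorem 1. By Theorem 5(a), the symmetric law with density $\frac12e^{-|x|}$ satisfies $\overline{\mu\boxplus\mu}\sim2\bar\mu$, although its tail is not long. For the exponential law with mean $1$, the same theorem gives $\overline{\mu\boxplus\mu}\sim2e\,\bar\mu$.

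## References

[AHS] O. Arizmendi, T. Hasebe, N. Sakuma, On the law of free subordinators, *ALEA* 10 (2013).

[BB04] S. T. Belinschi, H. Bercovici, Atoms and regularity for measures in a partially defined free convolution semigroup, *Math. Z.* 248 (2004).

[BB07] S. T. Belinschi, H. Bercovici, A new approach to subordination results in free probability, *J. Anal. Math.* 101 (2007).

[Bi] P. Biane, Processes with free increments, *Math. Z.* 227 (1998).

[BP] H. Bercovici, V. Pata, Stable laws and domains of attraction in free probability theory, *Ann. of Math.* 149 (1999).

[BS] Z. D. Bai, J. W. Silverstein, Exact separation of eigenvalues of large dimensional sample covariance matrices, *Ann. Probab.* 27 (1999).

[BV93] H. Bercovici, D. Voiculescu, Free convolution of measures with unbounded support, *Indiana Univ. Math. J.* 42 (1993).

[BV95] H. Bercovici, D. Voiculescu, Superconvergence to the central limit and failure of the Cramér theorem for free random variables, *Probab. Theory Related Fields* (1995).

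[CBG] F. Concetti, D. Belius, G. Genovese, Variational formula for the logarithmic potential of free additive convolutions, arXiv:2506.19064.

[CCH] A. Chakrabarty, S. Chakraborty, R. S. Hazra, Regular variation and free regular infinitely divisible laws, arXiv:1804.07119.

[CDFF] M. Capitaine, C. Donati-Martin, D. Féral, M. Février, Free convolution with a semicircular distribution and eigenvalues of spiked deformations of Wigner matrices, *Electron. J. Probab.* 16 (2011).

[DDS] D. Denisov, A. B. Dieker, V. Shneer, Large deviations for random walks under subexponentiality: the big-jump domain, *Ann. Probab.* 36 (2008).

[EGV] P. Embrechts, C. M. Goldie, N. Veraverbeke, Subexponentiality and infinite divisibility, *Z. Wahrsch. Verw. Gebiete* 49 (1979).

[Go] C. M. Goldie, Subexponential distributions and dominated-variation tails, *J. Appl. Probab.* 15 (1978).

[H] R. S. Hazra, *Essays on regular variations in classical and free setup*, Ph.D. thesis, Indian Statistical Institute, 2011, arXiv:1109.5880.

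[HM] R. S. Hazra, K. Maulik, Free subexponentiality, *Ann. Probab.* 41 (2013).

[Ka] V. Kargin, Lecture notes on free probability, arXiv:1305.2611.

[Ki] Y. Kitagawa, Integrability of freely infinitely divisible distributions and Lévy measures, arXiv:2608.12188 (revised version).

[NS] A. Nica, R. Speicher, On the multiplication of free $N$-tuples of noncommutative random variables, *Amer. J. Math.* 118 (1996).
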